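\documentclass{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\DeclareMathOperator{\ldim}{ldim}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\head}{head}
\DeclareMathOperator{\tail}{tail}
\DeclareMathOperator{\tr}{tr}

\title{Set-defined and edge-stable graph classes:\\ the Gy\'arf\'as--Sumner conjecture with polynomial bounds}
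\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev proved that a \emph{nearly full} set-defined graph class is either polynomially $\chi$-bounded or contains all forests. They left open whether this holds for arbitrary set-defined classes. We prove it for every hereditary class that omits some half-graph as a semi-induced subgraph, that is, for every edge-stable class. More precisely, for each $\ell$ there is $c$ such that every graph $G$ of Littlestone dimension at most $\ell$ with $\chi(G)>(2t\,\omega(G))^{c}$ contains all $t$-vertex forests as induced subgraphs. It follows that excluding any forest and any half-graph as induced subgraphs gives a $\chi$-bounded class.

For set-defined classes we also determine all unavoidable induced subgraphs: a graph lies in every $\chi$-unbounded set-defined class if and only if it is the underlying graph of the line digraph of an oriented forest. Finally, we answer two questions of Adenwalla et al.\ on induced trees in subgraphs and in unions of shift graphs.
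\end{abstract}

\section{Introduction}

A hereditary graph class is \emph{$\chi$-bounded} if the chromatic number of its members is bounded by a function of their clique number, and \emph{$\chi$-unbounded} otherwise. A basic problem is to identify the graphs that a $\chi$-unbounded class is forced to contain. Since there are graphs of large girth and large chromatic number~\cite{Erd59}, only forests can be forced in general. Gy\'arf\'as~\cite{Gya75} and Sumner~\cite{Sum81} conjectured that all forests are.

Adenwalla, Braunfeld, Hons, Sylvester and Zamaraev~\cite{ABHSZ} studied this problem for set-defined classes, in which vertices are tuples and adjacency is decided by the equalities between their entries. They proved a dichotomy for the \emph{nearly full} classes, which contain every graph that a given rule can produce, either on all tuples or on the injective tuples of a common order type. Such a class is polynomially $\chi$-bounded or contains all $D$-dimensional shift graphs for some $D$. In the second case it contains all forests. Their argument needs the freedom to use every tuple, and they left the Gy\'arf\'as--Sumner conjecture open for general set-defined classes.

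We remove the hypothesis of near fullness. For forests, we remove the tuples as well: all that is needed is the absence of large half-graphs.

\subsection{Our results}

Graphs and digraphs are finite and loopless unless stated otherwise, and classes are hereditary. Adjacency, $\chi$ and $\omega$ in a digraph refer to its underlying graph.

\begin{definition}
The \emph{equality pattern} of $u,v\in\N^d$ is the set $\{(i,j):u_i=v_j\}$. A class of digraphs is \emph{set-defined} if there are $d\in\N$ and a set $f$ of patterns such that each member is isomorphic to a digraph on a subset of $\N^d$ in which, for distinct $u$ and $v$, the pair $(u,v)$ is an edge exactly when its pattern lies in $f$. A graph class is set-defined if its members are underlying graphs of the members of such a class. We call $d$ the \emph{dimension}.
\end{definition}

\begin{definition}
The \emph{half-graph} $H_k$ has vertices $a_1,\dots,a_k,b_1,\dots,b_k$ and edges $a_ib_j$ for $i\le j$. A graph contains it as a \emph{semi-induced} subgraph if it has an induced subgraph obtained from $H_k$ by adding edges inside the two sides. A class is \emph{edge-stable} if, for some $k$, none of its members contains a semi-induced $H_k$.
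\end{definition}

Every set-defined class is edge-stable. The converse is far from true, as shown by the class of all $C_4$-free graphs. Edge-stability is equivalent to a bound on the \emph{Littlestone dimension} $\ldim(G)$, which we recall in Section~\ref{sec:prelim}. Our main result is stated in terms of this parameter.

\begin{theorem}\label{thm:main}
Let $\ell,t\ge1$, and let $G$ be a graph with $\ldim(G)\le\ell$. If some $t$-vertex forest is not an induced subgraph of $G$, then
\[
\chi(G)\le\max\{\omega(G),\,2t+2,\,24\ell^2\}^{(\ell+5)^{2\ell+2}}.
\]
\end{theorem}

The bound is polynomial in both the clique number and the size of the forest, and its degree does not depend on the forest. We obtain two cases of the Gy\'arf\'as--Sumner conjecture.

\begin{corollary}\label{cor:stable}
Every edge-stable graph class, and in particular every set-defined graph class, is polynomially $\chi$-bounded or contains all forests.
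\end{corollary}

\begin{corollary}\label{cor:half}
For every forest $F$ and every $k$, the class of graphs with no induced $F$ and no induced $H_k$ is $\chi$-bounded.
\end{corollary}

Edge-stable classes can have large girth and large chromatic number, so they need not contain anything beyond forests. Set-defined classes must contain more, and we can say exactly what.

The \emph{line digraph} $L(D)$ of a digraph $D$ has the arcs of $D$ as vertices, with an edge from $(u,v)$ to $(u',v')$ when $v=u'$. The \emph{shift digraphs} are the line digraphs of acyclic digraphs, and \emph{shift graphs} are their underlying graphs. Let $\vec\cL$ be the class of line digraphs of oriented forests, and let $\cL$ be the class of their underlying graphs. The class $\cL$ contains all forests and all complete bipartite graphs. To \emph{symmetrize} a digraph is to add the reverse of each edge.

\begin{theorem}\label{thm:set}
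Let $\vec\cX$ be any set-defined class of digraphs. Then $\vec\cX$ is polynomially $\chi$-bounded, or contains $\vec\cL$, or contains the symmetrizations of all members of $\vec\cL$.

This is best possible: a graph belongs to every $\chi$-unbounded set-defined graph class if and only if it belongs to $\cL$.
\end{theorem}

Adenwalla et al.\ singled out two test cases of the conjecture, namely unions of two shift graphs and arbitrary subgraphs of shift graphs. We settle both. The first follows from Theorem~\ref{thm:main}. The second concerns a class that is not edge-stable, but it has a short direct proof.

\begin{proposition}\label{prop:shift}
There is an absolute constant $c$ such that the following hold for every tree $T$ on $t\ge2$ vertices.
\begin{enumerate}[label=(\roman*),nosep]
\item If $G$ is a union of two graphs isomorphic to shift graphs and $\chi(G)>t^c$, then $G$ contains an induced $T$.
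\item If $G$ is a subgraph of a shift graph and $\chi(G)>t(t+1)$, then $G$ contains an induced $T$.
\end{enumerate}
\end{proposition}

\subsection{Discussion \& open problems}

\paragraph{Shift graphs of large chromatic number.}
Adenwalla et al.\ conjecture that every $\chi$-unbounded set-defined class contains shift digraphs, or symmetrized ones, of unbounded chromatic number. We do not settle this conjecture. The graphs in $\cL$ are bipartite, and so do not themselves witness $\chi$-unboundedness. Theorem~\ref{thm:set} does show that every individual graph that the conjecture could force in all such classes is present.

\paragraph{Beyond edge-stability.}
The Gy\'arf\'as--Sumner conjecture remains open in general. By Corollary~\ref{cor:half}, any counterexample contains all half-graphs as induced subgraphs. We do not know whether the bound in Corollary~\ref{cor:half} can be made polynomial. Our deduction lets the Littlestone dimension grow with $\omega$.

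\subsection{Overview of proof strategies}

\paragraph{Clusters and rank.}
In Section~\ref{sec:clusters} we enlarge the graph with certain probability measures on its vertices, called clusters, which behave like vertices up to a small error. Each cluster has a rank, which is at most $\ldim(G)$. Among the adjacent pairs of clusters, those of largest total rank are rigid: either member determines the neighborhood of the other up to a bounded number of choices.

\paragraph{Lowering the rank.}
In Section~\ref{sec:main} we use these pairs to grow a random tree, and rigidity shows that it is induced with positive probability. If the tree is excluded, the process must get stuck. Recording where it gets stuck gives a coloring in which no color class supports a pair of largest total rank. After $2\ell+1$ rounds the classes are independent sets.

\paragraph{Minimal patterns.}
Theorem~\ref{thm:set} is proved independently in Section~\ref{sec:set}. We choose an edge whose ends are indistinguishable and share as little information as possible. We then glue copies of its ends freely along an oriented tree.

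\subsection{Related work}

The closest earlier result for arbitrary trees excludes a biclique where we exclude a half-graph. R\"odl proved that graphs with no induced $T$ and no $K_{s,s}$ subgraph have bounded chromatic number. Kierstead and Penrice~\cite{KP94} bounded their degeneracy, and Scott, Seymour and Spirkl~\cite{SSS} made the bound polynomial in $s$. Since $H_{2s-1}$ contains $K_{s,s}$, Corollary~\ref{cor:stable} extends R\"odl's theorem, though not the polynomial dependence on $s$. With no additional hypothesis, the conjecture is known for trees of radius two~\cite{KP94}, for subdivided stars~\cite{Sco97} and for some other special trees. For a general tree and bounded clique number, Bierbaumer and Buci\'c~\cite{BB} recently proved a bound polylogarithmic in the number of vertices.

Several of our tools come from elsewhere. Good families are due to Malliaris and Shelah~\cite{MS14}. The treatment of their majority votes as new vertices, and the fact that this preserves the Littlestone dimension, appear in~\cite{MMM}. Our rank is a finite analogue of the local ranks of stability theory. Organizing a coloring around large bicliques goes back to~\cite{GST80,KP94}, and a tree-indexed random walk is used to look for induced trees in~\cite{BB}. Model-theoretic methods were applied to shift graphs in stable structures by Halevi, Kaplan and Shelah~\cite{HKS}.

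\section{Preliminaries}\label{sec:prelim}

Let $\cD$ be a family of subsets of a set $V$. Consider a complete binary tree of depth $r$ whose internal nodes are labeled by elements of $V$. The family \emph{shatters} the tree if, for each root--leaf path, some $D\in\cD$ contains the labels at which the path turns right and avoids those at which it turns left. The \emph{Littlestone dimension} $\ldim(\cD)$ is the largest depth of a shattered tree. For a graph $G$, we put $\ldim(G)=\ldim\{N(v):v\in V(G)\}$.

Two properties are immediate. The VC-dimension of $\cD$ is at most $\ldim(\cD)$. Also, if $\{D\in\cD:v\in D\}$ and $\{D\in\cD:v\notin D\}$ both have Littlestone dimension at least $r$, then $\ldim(\cD)\ge r+1$. We use the following known results.

\begin{fact}[Shelah; see {\cite[Lemma 6.7.9]{Hod93}}]\label{fact:hodges}
A graph class is edge-stable if and only if its members have bounded Littlestone dimension.
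\end{fact}

\begin{fact}[Sauer--Shelah~\cite{Sau72}]\label{fact:sauer}
A family of subsets of a $q$-element set with VC-dimension at most $\ell$ has at most $(q+1)^\ell$ members.
\end{fact}

\begin{fact}[\cite{ABHSZ}]\label{fact:poly}
A $\chi$-bounded set-defined class of digraphs is polynomially $\chi$-bounded.
\end{fact}

The edge-stability of set-defined classes is known (see~\cite{ABHSZ}); we include a short quantitative proof.

\begin{lemma}\label{lem:setldim}
If $G$ belongs to a set-defined graph class of dimension $d$ and $r=\ldim(G)$, then $2^r\le(dr+1)^d$. In particular, $r$ is bounded in terms of $d$.
\end{lemma}
\begin{proof}
Fix a shattered tree of depth $r$, and for each root--leaf path a vertex $u\in\N^d$ whose neighborhood realizes it. For each $i\in[d]$, record the depth of the first label on the path having an entry equal to $u_i$ and the index of such an entry, or record that there is none. There are at most $(dr+1)^d$ records. Given the record and the path down to a label $v$, we know the equality pattern of $u$ and $v$, and hence the next turn. So the record determines the path.
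\end{proof}

A non-empty family $\cD$ of subsets of $V$ is \emph{$x$-good} if each $v\in V$ either belongs to at most $|\cD|/x$ of its members or is missing from at most $|\cD|/x$ of them. The next lemma is standard; see~\cite{MS14}.

\begin{lemma}\label{lem:good}
A non-empty finite family $\cD$ with $\ldim(\cD)\le\ell$ has an $x$-good subfamily of size at least $x^{-\ell}|\cD|$.
\end{lemma}
\begin{proof}
We use induction on $\ell$. If $\cD$ is not $x$-good, some $v$ splits it into two parts, each of size more than $|\cD|/x$. Then $\ell\ge1$, and one of the parts has Littlestone dimension at most $\ell-1$. Apply induction to that part.
\end{proof}

\section{Clusters in graphs of bounded Littlestone dimension}\label{sec:clusters}

Throughout this section and the next, $G=(V,E)$ is a graph with $\ldim(G)\le\ell$, where $\ell\ge1$. The parameter $x$ is an integer with $x\ge24\ell^2$.

For a probability measure $\mu$ on $V$, define its \emph{neighborhood} by
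\[
N(\mu)=\{v\in V:\mu(N(v))>1/2\}.
\]
If $\mu$ is the point mass at $u$, then $N(\mu)=N(u)$. We write $u\sim\mu$ when $u$ is a random vertex with law $\mu$.

\begin{definition}[Clusters]
An \emph{$x$-cluster of rank $0$} is a point mass. An \emph{$x$-cluster of rank $r+1$} is a measure $\frac1q(\mu_1+\dots+\mu_q)$, where $q\ge2$, each $\mu_i$ is an $x$-cluster of rank $r$, and the sets $N(\mu_i)$ are pairwise distinct and form an $x$-good family.
\end{definition}

The same measure may be a cluster of several ranks, and we regard the rank as part of the data. If $x'\ge x$, then an $x'$-cluster is an $x$-cluster of the same rank.

\begin{lemma}\label{lem:cluster}
The following hold.
\begin{enumerate}[label=(\roman*),nosep]
\item Every $x$-cluster has rank at most $\ell$.
\item Let $\mu$ be an $x$-cluster, $v\in V$ and $u\sim\mu$. With probability at least $1-\ell/x$, we have $uv\in E$ if and only if $v\in N(\mu)$.
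\item The family of neighborhoods of $x$-clusters has Littlestone dimension at most $\ell$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show by induction that a cluster $\mu$ of rank $r\le\ell+1$ satisfies
\begin{equation}\label{eq:sharp}
\mu(N(v))\in[0,r/x]\cup[1-r/x,1]\qquad\text{for all }v\in V.
\end{equation}
This is clear for $r=0$. Let $\mu$ be the average of $\mu_1,\dots,\mu_q$, of rank $r-1$. If $v$ lies in at most $q/x$ of the sets $N(\mu_i)$, then $\mu(N(v))\le1/x+(r-1)/x$. The other case is symmetric. Since $r/x<1/2$, this also shows that each $v$ lies in $N(\mu)\mathbin{\triangle}N(\mu_i)$ for at most $q/x$ indices $i$. Moreover $q\ge x$, because some vertex lies in exactly one of $N(\mu_1)$ and $N(\mu_2)$.

For $X\subseteq V$, let $\cN(\mu,X)=\{N(u):u\in V,\ N(u)\cap X=N(\mu)\cap X\}$. We claim that
\[
\ldim\cN(\mu,X)\ge r\qquad\text{whenever $\mu$ has rank $r$ and }|X|+r\le\ell+1.
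\]
For $r=0$ this only says that the family is non-empty. For $r\ge1$, at least $q(1-\ell/x)\ge x-\ell\ge2$ of the sets $N(\mu_i)$ agree with $N(\mu)$ on $X$. Take two of them, say for $i=1,2$, and a vertex $v$ in their symmetric difference. By induction, $\cN(\mu_1,X\cup\{v\})$ and $\cN(\mu_2,X\cup\{v\})$ have Littlestone dimension at least $r-1$. They are subfamilies of $\cN(\mu,X)$ separated by $v$, which proves the claim.

Taking $X=\emptyset$ shows that there is no cluster of rank $\ell+1$, and hence none of larger rank. This proves (i), and (ii) follows from~\eqref{eq:sharp}.

For (iii), suppose that neighborhoods of clusters shatter a tree of depth $\ell+1$, and let $N(\mu)$ realize a root--leaf path. By (ii) and $(\ell+1)\ell/x<1$, some vertex $u$ has $N(u)$ agreeing with $N(\mu)$ on all labels of the path. So neighborhoods of vertices shatter the same tree, a contradiction.
\end{proof}

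Let $e(\mu,\nu)=\Prob(uv\in E)$ for independent $u\sim\mu$ and $v\sim\nu$. We call $\mu$ and $\nu$ \emph{adjacent} if $e(\mu,\nu)>1/2$.

\begin{lemma}\label{lem:pairs}
Let $\mu,\nu$ be $x$-clusters and let $\gamma=\ell/x$.
\begin{enumerate}[label=(\roman*),nosep]
\item If $\mu$ and $\nu$ are adjacent, then $\nu(N(\mu))\ge1-2\gamma$ and $e(\mu,\nu)\ge1-3\gamma$. Otherwise, $\nu(N(\mu))\le2\gamma$ and $e(\mu,\nu)\le3\gamma$.
\item Whether $\mu$ and $\nu$ are adjacent depends only on $N(\mu)$ and $N(\nu)$.
\item If $3\gamma\,\omega(G)^2<1$, then $\mu$ is not adjacent to itself.
\end{enumerate}
\end{lemma}
\begin{proof}
Take independent $u\sim\mu$ and $v\sim\nu$, and put $\alpha=\nu(N(\mu))$. By Lemma~\ref{lem:cluster}(ii), each of the events $\{v\in N(\mu)\}$ and $\{u\in N(\nu)\}$ differs from $\{uv\in E\}$ with probability at most $\gamma$. In particular, $|e(\mu,\nu)-\alpha|\le\gamma$. The two events are independent, so they differ from each other with probability at least $\min\{\alpha,1-\alpha\}$. Hence $\min\{\alpha,1-\alpha\}\le2\gamma$. As $\gamma\le1/24$, this gives (i).

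By (i), adjacency is unchanged when $\mu$ is replaced by a cluster with the same neighborhood. The same holds for $\nu$ by symmetry, which gives (ii).

If $\mu$ is adjacent to itself, take $\omega(G)+1$ independent samples from it. There are at most $\omega(G)^2$ pairs, so with positive probability all pairs are edges. This gives a clique of size $\omega(G)+1$, a contradiction.
\end{proof}

\section{Induced trees in edge-stable classes}\label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $F$ be a $t$-vertex forest that is not an induced subgraph of $G$. Add to $F$ a vertex adjacent to one vertex of each component, and then attach a new leaf to every vertex. The result is a tree $T$ on $n=2t+2$ vertices. It is not an induced subgraph of $G$, and no two of its vertices have the same neighborhood. Put
\[
x_0=\max\{\omega(G),\,n,\,24\ell^2\}.
\]

\subsection{Outline of the proof}

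Call $U\subseteq V$ \emph{$(x,\sigma)$-thin} if any two adjacent $x$-clusters supported on $U$ have ranks summing to at most $\sigma$. The theorem follows by iterating the next statement.

\begin{proposition}\label{prop:step}
Let $x\ge x_0$ and $\sigma\ge0$ be integers. Every $(x,\sigma)$-thin set can be partitioned into at most $x^{(\ell+1)(\ell+4)}$ sets that are $(x^{\ell+5},\sigma-1)$-thin.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:step}]
By Lemma~\ref{lem:cluster}(i), the set $V$ is $(x_0,2\ell)$-thin. Apply the proposition for $j=0,\dots,2\ell$ in turn, with $x=x_0^{(\ell+5)^j}$ and $\sigma=2\ell-j$, to every part obtained so far. The final parts support no adjacent pair of point masses, so they are independent sets. Their number is at most $x_0$ raised to the power
\[
(\ell+1)(\ell+4)\sum_{j=0}^{2\ell}(\ell+5)^j<(\ell+5)^{2\ell+2}.\qedhere
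\]
\end{proof}

It remains to prove the proposition. Fix an $(x,\sigma)$-thin set $U$. A \emph{fine cluster} is an $x^{\ell+5}$-cluster supported on $U$. Set
\[
M=2x^\ell,\qquad\delta=\frac1{2n^3M},\qquad\gamma=\frac{\ell}{x^{\ell+5}}.
\]
Since $x^5\ge24\ell n^3$, we have
\begin{equation}\label{eq:param}
6\gamma\le\delta\qquad\text{and}\qquad M\delta+3\gamma\le n^{-3}.
\end{equation}
Also $3\gamma\,\omega(G)^2<1$ and $2^{\ell+1}\gamma<1$. In particular, Lemma~\ref{lem:pairs} applies to fine clusters with this $\gamma$, and no fine cluster is adjacent to itself.

Fix ranks $0\le a\le b\le\ell$ with $a+b=\sigma$, and let $\cY$ be the set of fine clusters of rank $b$. We will color $U$ so that no color class supports two adjacent fine clusters of ranks $a$ and $b$. Section~\ref{sec:levels} assigns a level to each vertex, and Section~\ref{sec:embed} bounds the number of levels. Section~\ref{sec:color} completes the coloring.

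\subsection{Levels and random walks}\label{sec:levels}

We begin with the rigidity of pairs of largest total rank.

\begin{claim}\label{cl:few}
Let $\mu$ be a fine cluster of rank at least $a$. The members of $\cY$ adjacent to $\mu$ have fewer than $M$ distinct neighborhoods.
\end{claim}
\begin{proof}
Suppose not. By Lemmas~\ref{lem:cluster}(iii) and~\ref{lem:good}, there are $q\ge Mx^{-\ell}=2$ members of $\cY$ adjacent to $\mu$ whose neighborhoods are distinct and form an $x$-good family. Their average $\nu$ is an $x$-cluster of rank $b+1$ supported on $U$, and $e(\mu,\nu)>1/2$. This contradicts the thinness of $U$.
\end{proof}

We now define sets $U_0,\dots,U_n\subseteq U$, together with a \emph{witness} $w_i(u)\in\cY$ for each $i\ge1$ and $u\in U_i$. Put $U_0=U$. For $i=0,\dots,n-1$ in turn, proceed as follows.

\begin{itemize}
\item If $i=0$, every $\nu\in\cY$ is called \emph{$0$-spread}. If $i\ge1$, we call $\nu\in\cY$ \emph{$i$-spread} if it is supported on $U_i$ and
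\[
\nu\bigl(\{u\in U_i:N(w_i(u))=D\}\bigr)\le\delta\qquad\text{for every }D\subseteq V.
\]
\item The \emph{walk} of an $i$-spread cluster $\nu$ is the Markov chain $z_i,z_{i-1},\dots,z_0$ with $z_i\sim\nu$ and $z_{j-1}\sim w_j(z_j)$ for $j=i,\dots,1$.
\item Let $U_{i+1}$ consist of those $u\in U$ for which some $i$-spread $\nu$, with walk $z_i,\dots,z_0$, satisfies
\begin{equation}\label{eq:witness}
u\in N(\nu)\qquad\text{and}\qquad\sum_{0\le j<i}\Prob(uz_j\in E)\le2n^{-2}.
\end{equation}
Choose one such $\nu$ and call it $w_{i+1}(u)$.
\end{itemize}

Each witness $w_j(u)$ is $(j-1)$-spread, so the walk is well defined and $z_j\in U_j$ for all $j$. The sets $U_i$ need not be nested. The \emph{level} of $u\in U$ is the largest $i$ with $u\in U_i$.

\begin{claim}\label{cl:walk}
Let $\nu$ be $i$-spread with walk $z_i,\dots,z_0$. Let $\mu$ be a fine cluster of rank at least $a$, and let $u\sim\mu$ be independent of the walk. Then $\Prob(uz_j\in E)\le n^{-3}$ for all $0\le j<i$.
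\end{claim}
\begin{proof}
Given the earlier steps, $z_{j+1}$ is drawn from a $(j+1)$-spread cluster. So the neighborhood of the random cluster $\nu'=w_{j+1}(z_{j+1})$ takes each value with probability at most $\delta$. By Claim~\ref{cl:few}, the probability that $\nu'$ is adjacent to $\mu$ is at most $M\delta$. When it is not adjacent, $e(\mu,\nu')\le3\gamma$. Since $z_j\sim\nu'$, the claim follows from~\eqref{eq:param}.
\end{proof}

\begin{claim}\label{cl:promote}
If a fine cluster $\mu$ of rank $a$ is adjacent to an $i$-spread cluster $\nu$, where $i<n$, then the support of $\mu$ meets $U_{i+1}$.
\end{claim}
\begin{proof}
Let $u\sim\mu$. The first condition of~\eqref{eq:witness} fails with probability at most $2\gamma<1/2$, by Lemma~\ref{lem:pairs}(i). By Claim~\ref{cl:walk}, the sum in the second condition has expectation at most $n^{-2}$ over $u$. By Markov's inequality, that condition fails with probability at most $1/2$. So some $u$ satisfies both.
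\end{proof}

\subsection{Embedding the tree}\label{sec:embed}

\begin{claim}\label{cl:empty}
The set $U_n$ is empty. Hence all levels lie in $\{0,\dots,n-1\}$.
\end{claim}
\begin{proof}
Suppose not. Root $T$ arbitrarily, and define a random map $\varphi\colon V(T)\to U$ as follows. Send the root to a vertex of $U_n$. If a node $A$ at depth $h$ has been sent into $U_{n-h}$, draw the images of its children independently from the cluster
\[
\nu_A=w_{n-h}(\varphi(A)).
\]
These images lie in $U_{n-h-1}$. Given $\varphi(A)$, the images along any downward path starting at a child of $A$ are distributed as an initial segment of the walk of $\nu_A$.

Call a pair of distinct nodes $A,B$ \emph{bad} if exactly one of $AB\in E(T)$ and $\varphi(A)\varphi(B)\in E$ holds. We show that each pair is bad with probability at most $2n^{-2}$.

\begin{enumerate}[label=(\alph*)]
\item \emph{$B$ is a child of $A$.} As $\varphi(A)\in N(\nu_A)$, the probability is at most $\gamma$ by Lemma~\ref{lem:cluster}(ii).

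\item \emph{$B$ is a descendant of $A$ at distance at least two.} Condition on $\varphi(A)$ and apply~\eqref{eq:witness}.

\item \emph{$A$ and $B$ have the same parent $C$.} The cluster $\nu_C$ is not adjacent to itself, so the probability is at most $3\gamma$.

\item \emph{Neither node is an ancestor of the other, and they are not siblings.} Let $C$ be their last common ancestor. By symmetry, assume that $B$ is at distance at least two from $C$. Let $P$ be the parent of $A$, where possibly $P=C$, and condition on the images of the path from the root to $P$. Then $\varphi(A)\sim\nu_P$, and $\nu_P$ has rank $b\ge a$. Independently of $\varphi(A)$, the vertex $\varphi(B)$ is a term of the walk of $\nu_C$ other than the first. By Claim~\ref{cl:walk}, the probability is at most $n^{-3}$.
\end{enumerate}

Since $\binom n2\cdot2n^{-2}<1$, some outcome has no bad pair. In that outcome, two nodes with the same image have the same neighborhood in $T$. So $\varphi$ is injective, and its image is an induced copy of $T$. This is a contradiction.
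\end{proof}

\subsection{Completing the coloring}\label{sec:color}

For a vertex $u$ of level $i\ge1$, put $D(u)=N(w_i(u))$. Note that $u\in D(u)$ by~\eqref{eq:witness}.

\begin{claim}\label{cl:heavy}
Let $\mu$ and $\nu$ be adjacent fine clusters of ranks $a$ and $b$, both supported on vertices of level $i$. Then $i\ge1$, and there is $\nu^*\in\cY$ adjacent to $\nu$ such that
\[
\nu\bigl(\{u:D(u)=N(\nu^*)\}\bigr)>\delta.
\]
Consequently, $a=b$.
\end{claim}
\begin{proof}
The support of $\mu$ misses $U_{i+1}$, so $\nu$ is not $i$-spread, by Claim~\ref{cl:promote}. Therefore $i\ge1$, and the displayed inequality holds for some witness $\nu^*$. Since $u\in D(u)$, it gives $\nu(N(\nu^*))>\delta>2\gamma$. So $\nu^*$ is adjacent to $\nu$ by Lemma~\ref{lem:pairs}(i). Both have rank $b$, and thinness gives $2b\le\sigma=a+b$.
\end{proof}

Thus, if $a<b$, coloring each vertex by its level achieves our goal with $n$ colors. The remaining case needs a refinement.

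\begin{claim}\label{cl:equal}
If $a=b$, then $U$ has a coloring with at most $nM^{\ell+3}$ colors in which no class supports two adjacent members of $\cY$.
\end{claim}
\begin{proof}
Let $\Gamma$ be the graph on $\{N(\nu):\nu\in\cY\}$ in which $N(\nu)$ and $N(\nu')$ are joined when $\nu$ and $\nu'$ are adjacent. It is well defined and loopless by Lemma~\ref{lem:pairs}. By Claim~\ref{cl:few}, its maximum degree is at most $M-1$. Hence it has a greedy coloring $\psi$ with at most $M^3$ colors in which distinct vertices at distance at most three receive different colors.

For $D\in V(\Gamma)$ and $u\in V$, let $\tr_D(u)$ be the set of those $\Gamma$-neighbors of $D$ that contain $u$. For fixed $D$, the family $\{\tr_D(u):u\in V\}$ has VC-dimension at most $\ell$. Indeed, suppose that $N(\nu_1),\dots,N(\nu_{\ell+1})$ are shattered by the traces of a set $W$ of $2^{\ell+1}$ vertices. By Lemma~\ref{lem:cluster}(ii) and $2^{\ell+1}\gamma<1$, there are vertices $v_j$ with $N(v_j)\cap W=N(\nu_j)\cap W$ for each $j$. Then $v_1,\dots,v_{\ell+1}$ are distinct and are shattered by the neighborhoods of the vertices in $W$, contrary to $\ldim(G)\le\ell$. By Fact~\ref{fact:sauer}, there are at most $M^\ell$ traces for each $D$. Number them injectively by elements of $[M^\ell]$, separately for each $D$.

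Give one color to all vertices of level $0$. Give a vertex $u$ of level $i\ge1$ the color
\[
\bigl(i,\ \psi(D(u)),\ \text{the number of }\tr_{D(u)}(u)\bigr).
\]
Suppose that one class supports adjacent $\mu,\nu\in\cY$. Apply Claim~\ref{cl:heavy} to both $(\mu,\nu)$ and $(\nu,\mu)$. We obtain a $\Gamma$-neighbor $D$ of $N(\nu)$ and a $\Gamma$-neighbor $D'$ of $N(\mu)$ with
\[
\nu(\{u:D(u)=D\})>\delta\qquad\text{and}\qquad\mu(\{u:D(u)=D'\})>\delta.
\]
The distance between $D$ and $D'$ in $\Gamma$ is at most three, and $\psi(D)=\psi(D')$. Hence $D=D'$.

By Lemma~\ref{lem:pairs}, we have $\nu(N(\nu))\le2\gamma$ and $\mu(N(\nu))\ge1-2\gamma$. As $\delta>2\gamma$, the class contains vertices $u\notin N(\nu)$ and $u'\in N(\nu)$ with $D(u)=D(u')=D$. Since $N(\nu)$ is a $\Gamma$-neighbor of $D$, we get $\tr_D(u)\ne\tr_D(u')$. So $u$ and $u'$ have different colors, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
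There are at most $\ell+1$ choices of $(a,b)$, and at most one has $a=b$. Take the common refinement of the corresponding colorings. It has at most
\[
n^{\ell+1}M^{\ell+3}\le x^{\ell+1}\,x^{(\ell+1)(\ell+3)}=x^{(\ell+1)(\ell+4)}
\]
classes. Two adjacent fine clusters supported on one class have total rank at most $\sigma$, because $U$ is thin, and total rank exactly $\sigma$ has been excluded. So every class is $(x^{\ell+5},\sigma-1)$-thin.
\end{proof}

\section{Unavoidable graphs in set-defined classes}\label{sec:set}

In this section we prove Theorem~\ref{thm:set}. We pass to an elementary extension in Section~\ref{sec:setup} and select an edge in Section~\ref{sec:minimal}. We build the line digraphs in Section~\ref{sec:glue}, where we also prove optimality.

\subsection{Passing to an elementary extension}\label{sec:setup}

By Fact~\ref{fact:poly}, we may assume that $\vec\cX$ is $\chi$-unbounded. It then contains digraphs $G_1,G_2,\dots$ with clique number at most some $w$ and with unbounded chromatic number. Their disjoint union $G$ is again defined by equality patterns: append the index $m$ to every vertex of $G_m$, and require the ends of an edge to agree in this new coordinate.

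We thus have a countable digraph $G$ on a subset of some $\N^d$, defined by equality patterns, with $\omega(G)\le w$ and infinite chromatic number. Every finite connected induced subdigraph of $G$ lies in $\vec\cX$.

Regard $\N$ as a structure with a symbol for every finitary relation and function. Let $\M$ be a sufficiently saturated and homogeneous elementary extension. The extension of $G$ to $\M$ obeys the same adjacency rule and has the same finite induced subdigraphs. From now on, vertices are vertices of this extension.

We write $c\equiv_sc'$ if the tuples $c,c'$ have the same type over the tuple $s$, and $c\equiv c'$ if $s$ is empty. The definable closure $\dcl(s)$ consists of the elements $g(s)$, where $g$ is a function in the language. A tuple lies in $\dcl(s)$ if all its entries do. Since a linear order is definable, every element outside $\dcl(s)$ has infinitely many conjugates over $s$. We need two standard facts; the first is Kat\v etov's lemma~\cite{Kat67}.

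\begin{fact}\label{fact:kat}
If $s\equiv s'$ and $s'\in\dcl(s)$, then $s=s'$.
\end{fact}
\begin{proof}
Write $s'=g(s)$ with $g\colon\N^k\to\N^k$. The graph on $\N^k$ joining $z$ to $g(z)$ whenever these differ is $3$-colorable. Its color classes are relations of the language, so $s\equiv g(s)$ forces $s=g(s)$.
\end{proof}

\begin{fact}\label{fact:free}
Let $c,s,B$ be finite tuples, with $s\in\dcl(B)$. There is $c'\equiv_sc$ with $\dcl(sc')\cap\dcl(B)=\dcl(s)$.
\end{fact}
\begin{proof}
Neumann's lemma~\cite{Neu76} states that, in any group action, a finite set of points with infinite orbits can be moved off any given finite set. So an automorphism fixing $s$ moves any finite part of $\dcl(sc)\setminus\dcl(s)$ off any finite part of $\dcl(B)$. Now apply compactness.
\end{proof}

The clique bound enters through the following lemma. A \emph{common entry} of $c$ and $c'$ is an element that occurs in both tuples.

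\begin{lemma}\label{lem:sunflower}
Let $c\ne c'$ be vertices with $c\equiv_sc'$, and suppose that all their common entries lie in $\dcl(s)$. Then $c$ and $c'$ are not adjacent.
\end{lemma}
\begin{proof}
The hypotheses imply that $c_i=c'_j$ if and only if $c_i=c_j\in\dcl(s)$. So the equality pattern depends only on the type of $c$ over $s$. Also $c\notin\dcl(s)$, as $c\ne c'$.

Repeated use of Fact~\ref{fact:free} gives $w+1$ conjugates of $c$ over $s$, any two of which have all their common entries in $\dcl(s)$. They are distinct, and each ordered pair of them has the same pattern as $(c,c')$. If $c$ and $c'$ were adjacent, these conjugates would form a clique of size $w+1$.
\end{proof}

\subsection{Choosing a minimal edge}\label{sec:minimal}

Every finite coloring of the original countable digraph has a monochromatic edge. By compactness, there is a complete type $p$ realized by both ends of some edge.

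For an edge $(a,b)$ between realizations of $p$, with equality pattern $\pi$, define its \emph{overlap} to be the tuple $(a_i)_{(i,j)\in\pi}$, listed in lexicographic order. The type of the overlap is determined by $p$ and $\pi$, so only finitely many such types occur. Write $q'\le q$ if some realization of $q'$ lies in the definable closure of a realization of $q$. This is the Rudin--Keisler preorder.

Fix an edge $(a,b)$ between realizations of $p$ whose overlap has a minimal type $q$ in this preorder, and let $\pi$ be its pattern. For any realization $c$ of $p$, put
\[
\head(c)=(c_i)_{(i,j)\in\pi}\qquad\text{and}\qquad\tail(c)=(c_j)_{(i,j)\in\pi}.
\]
Then $\head(a)=\tail(b)$ is the overlap of $(a,b)$. Hence both $\head(c)$ and $\tail(c)$ realize $q$.

\begin{lemma}\label{lem:ends}
If $c$ realizes $p$, then $\head(c)\notin\dcl(\tail(c))$ and $\tail(c)\notin\dcl(\head(c))$.
\end{lemma}
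\begin{proof}
Otherwise $\head(c)=\tail(c)$ by Fact~\ref{fact:kat}, and this holds for all realizations of $p$. Then $s=\head(a)=\head(b)$ contains all common entries of $a$ and $b$, and $a\equiv_sb$. This contradicts Lemma~\ref{lem:sunflower}.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $(c,c')$ be an edge between realizations of $p$, with overlap $s'$. If $s$ realizes $q$ and $s'\in\dcl(s)$, then $s\in\dcl(s')$.
\end{lemma}
\begin{proof}
The type $q'$ of $s'$ satisfies $q'\le q$, so $q\le q'$ by minimality. Hence $\dcl(s')$ contains a realization $s''$ of $q$. Now $s''\in\dcl(s)$ and $s''\equiv s$, so $s''=s$ by Fact~\ref{fact:kat}.
\end{proof}

\subsection{Gluing along an oriented tree}\label{sec:glue}

\begin{lemma}\label{lem:glue}
Let $R$ be an oriented tree. Then $G$ has an induced copy of $L(R)$ if $(b,a)$ is not an edge, and an induced copy of the symmetrization of $L(R)$ if $(b,a)$ is an edge.
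\end{lemma}
\begin{proof}
We choose a realization $s_v$ of $q$ for each node $v$, and a realization $c_e$ of $p$ for each arc $e=(u,v)$, so that $\tail(c_e)=s_u$ and $\head(c_e)=s_v$. Start from a single node, and add the arcs one at a time, each with one new end. When $e$ is attached at an existing node $v$, homogeneity gives a realization of $p$ whose head or tail, as required, is $s_v$. By Fact~\ref{fact:free}, we can choose it so that
\[
\dcl(c_e)\cap\dcl(\text{all earlier tuples})=\dcl(s_v).
\]
The tuple at the new end of $e$ is then read off from $c_e$.

For distinct arcs $e,e'$, let $v_0,\dots,v_k$ be the shortest path in $R$ from an end of $e$ to an end of $e'$, ignoring directions. We claim that
\begin{equation}\label{eq:separate}
\dcl(c_e)\cap\dcl(c_{e'})\subseteq\dcl(s_{v_j})\qquad\text{for all }0\le j\le k.
\end{equation}
We use induction on the time at which the later arc, say $e$, was added. It was attached at $v_0$, which gives the case $j=0$. If $k\ge1$, let $e''$ be the arc between $v_0$ and $v_1$. It was added before $e$, and $\dcl(s_{v_0})\subseteq\dcl(c_{e''})$. So the cases $j\ge1$ follow from the claim for $e''$ and $e'$.

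If $c_e=c_{e'}$, then~\eqref{eq:separate} gives $c_e\in\dcl(s_{v_0})$, contrary to Lemma~\ref{lem:ends}. So the vertices $c_e$ are distinct. We now determine their adjacencies.

\emph{Case 1: $e$ and $e'$ both enter, or both leave, a node $v$.} Then $c_e\equiv_{s_v}c_{e'}$. By~\eqref{eq:separate} and Lemma~\ref{lem:sunflower}, the two vertices are not adjacent.

\emph{Case 2: $e$ enters a node $v$ and $e'$ leaves it.} As $\head(c_e)=\tail(c_{e'})$, the pattern of $(c_e,c_{e'})$ contains $\pi$. Conversely, suppose that $(c_e)_i=(c_{e'})_j$. By~\eqref{eq:separate}, this element equals $g(s_v)$ for some function $g$. Since $c_e\equiv a$ and $c_{e'}\equiv b$, we get
\[
a_i=g(\head(a))=g(\tail(b))=b_j,
\]
so $(i,j)\in\pi$. The pattern is therefore exactly $\pi$. Thus $(c_e,c_{e'})$ is an edge, and its reverse is an edge if and only if $(b,a)$ is.

\emph{Case 3: $e$ and $e'$ have no common end.} Then $k\ge1$. Suppose that $c_e$ and $c_{e'}$ are joined by an edge in either direction, and let $s'$ be its overlap. By~\eqref{eq:separate}, we have $s'\in\dcl(s_{v_0})\cap\dcl(s_{v_1})$. Lemma~\ref{lem:minimal} gives $s_{v_0}\in\dcl(s')\subseteq\dcl(s_{v_1})$. This contradicts Lemma~\ref{lem:ends} for the arc between $v_0$ and $v_1$.
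\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
Given an oriented forest, extend it to an oriented tree, and attach a new entering arc and a new leaving arc at every node. The resulting tree $R$ has a connected line digraph. By Lemma~\ref{lem:glue}, the class $\vec\cX$ contains $L(R)$ or its symmetrization, and which alternative holds does not depend on $R$. The line digraph of the original forest is an induced subdigraph of $L(R)$. This proves the first assertion.

Let $\cX$ be a $\chi$-unbounded set-defined graph class. Apply the first assertion to the digraphs given by its rule whose underlying graphs lie in $\cX$. This gives $\cL\subseteq\cX$.

Conversely, let $H$ be a graph on $h$ vertices. Let $\cX_h$ be the class of graphs isomorphic to the underlying graph of some $L(D)$, where $D$ is an acyclic orientation of a graph with no cycle of length at most $h$. This class is hereditary, triangle-free and set-defined in dimension two. Coloring each vertex of $D$ by the set of colors on its outgoing arcs shows the standard bound $\chi(D)\le2^{\chi(L(D))}$. So $\cX_h$ is $\chi$-unbounded by~\cite{Erd59}. If $H\in\cX_h$, then the corresponding $D$ has only $h$ arcs and is therefore an oriented forest. Hence $H\in\cL$.
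\end{proof}

\section{Further applications}

\subsection{Excluding a forest and a half-graph}

Corollary~\ref{cor:stable} is immediate from Theorem~\ref{thm:main}, Fact~\ref{fact:hodges} and Lemma~\ref{lem:setldim}.

\begin{proof}[Proof of Corollary~\ref{cor:half}]
Fix $w$, and let $G$ have clique number at most $w$. Suppose that $G$ contains a semi-induced $H_m$, with $m$ large in terms of $k$ and $w$. Two applications of Ramsey's theorem give $k$ indices on which both sides are independent, and hence an induced $H_k$. So the graphs with no induced $H_k$ and clique number at most $w$ form an edge-stable class. By Corollary~\ref{cor:stable}, those that also exclude $F$ have bounded chromatic number.
\end{proof}

\subsection{Unions and subgraphs of shift graphs}

\begin{proof}[Proof of Proposition~\ref{prop:shift}]
(i) Adding isolated vertices, we may assume that the two shift graphs have the same vertex set. Concatenating their labels shows that $G$ belongs to a set-defined class of dimension four. So $\ldim(G)$ is bounded by an absolute constant, by Lemma~\ref{lem:setldim}. Shift graphs are triangle-free and $R(3,3)=6$, so $\omega(G)\le5$. Now apply Theorem~\ref{thm:main}.

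(ii) Regard the vertices of $G$ as pairs, and orient $G$ as in the ambient shift digraph, which is acyclic. Put $U_0=V(G)$, and let $U_{i+1}$ consist of the vertices of $U_i$ with more than $t$ out-neighbors in $U_i$. Each $G[U_i\setminus U_{i+1}]$ is acyclic with out-degrees at most $t$, and so is $(t+1)$-colorable. Since $\chi(G)>t(t+1)$, the set $U_t$ is non-empty.

Root $T$ and send its root into $U_t$. Embed the other nodes one at a time, with nodes of depth $h$ going into $U_{t-h}$. If the parent of the next node was sent to $(y,z)$, choose an out-neighbor $(z,z')$ such that $z'$ has not yet occurred as an entry. This is possible because at most $t$ entries have occurred, while the available out-neighbors have more than $t$ distinct second entries.

The first entry of one chosen pair then equals the second entry of another only when they are the images of a child and its parent. So the copy of $T$ is induced in the shift graph, and hence in $G$.
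\end{proof}

\end{document}
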